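\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\let\phi=\varphi
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\hm}{hm}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{The stationary diameter of two-dimensional\\
harmonic activation and transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study harmonic activation and transport, a Markov chain on the
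$n$-element subsets of~$\Z^2$ in which a particle, chosen according to
harmonic measure, walks until it meets another one. For every $n\geq4$
we prove that the stationary probability of having diameter at
least~$r$ is $\exp\big(-(\alpha_n+o(1))\,r/\sqrt{\ln r}\big)$. The
constant~$\alpha_n$ solves a finite-dimensional variational problem,
and $\alpha_4=\pi$. This improves the upper bound of Calvert, Ganguly
and Hammond, gives a matching lower bound, and shows that the diameter
has no exponential moments. The proof goes through a scaling limit for
distant clusters that exchange particles.
\\[.3cm]\textbf{Keywords:} harmonic measure, potential kernel,
capacity, stationary distribution, ultrametric, large deviations.
\\[.3cm]\textbf{AMS 2020 subject classifications:}
Primary: 60J10; Secondary: 31C20, 60F10, 60G50.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Harmonic activation and transport (HAT) was introduced by Calvert,
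Ganguly and Hammond~\cite{CGH}. Its state is a set of~$n$ particles on
the lattice. At each step, one of them is selected according to the
harmonic measure from infinity, and performs a simple random walk until
it tries to step onto another particle. The rule resembles that of
diffusion-limited aggregation~\cite{WS}. Here, however, the number of
particles is conserved and the set need not stay connected: a group of
particles can break off and crawl away.

The fate of such groups depends on the dimension. In dimensions five
and higher the chain is transient when $n\geq4$, see~\cite{Cal}. In the
plane, it was proved in~\cite{CGH} that a set of diameter~$d$ typically
collapses to bounded size within $(\ln d)^{1+o_n(1)}$ steps, where
$o_n(1)$ depends only on~$n$ and vanishes as $n\to\infty$. The proof
uses a lower bound on the least positive value of harmonic measure, a
quantity studied further in~\cite{CPZ}. It follows that the shape of
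the set has a stationary law~$\mu_n$, and Theorem~1.6 of~\cite{CGH}
states that, for large~$r$,
\begin{equation}
\label{old_bound}
 \mu_n[\diam\geq r]\leq\exp\Big(-\frac{r}{(\ln r)^{1+o_n(1)}}\Big).
\end{equation}
In the other direction, making two particles crawl away at constant
speed gives only $e^{-Cr}$. To our knowledge the true rate of decay has
remained open, and so has the question of whether the tail is
exponential.
\medskip

In this paper we determine the rate, including the constant: for all
$n\geq 4$,
\[
 \mu_n[\diam\geq r]=\exp\Big(-(\alpha_n+o(1))\frac{r}{\sqrt{\ln r}}\Big).
\]
The order of magnitude has a simple explanation. Two clusters at
distance of order~$r$ exchange a particle once in about $\ln r$ steps,
so keeping both alive for~$T$ steps has probability about
$e^{-cT/\ln r}$. Meanwhile they diffuse, and they separate by~$r$ with
probability about $e^{-cr^2/T}$. The best choice is
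$T\asymp r\sqrt{\ln r}$.

To obtain the constant, one has to allow for any number of clusters, at
mutual distances which are different powers of~$r$. The exponents of
these distances form an ultrametric. We show that this ultrametric,
together with two constants for each cluster size, determines a
limiting system of Brownian motions that exchange mass. The
constant~$\alpha_n$ comes from optimizing a principal eigenvalue over
all ultrametrics.

Decompositions into well separated clusters are central
in~\cite{CGH}, and a comparison with clusters that do not exchange
particles is used in~\cite{Cal}. Our hitting estimates start from a
classical formula for finite sets, see Chapter~III of~\cite{Sp}. For
two or three distant sets, computations of this kind, in terms of
capacities and logarithms of distances, appear in~\cite{CP,CPV}. The
two results that we need from~\cite{CGH} are stated in
Proposition~\ref{p_CGH}.

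\section{Definitions and results}

We define the chain in Section~\ref{s_chain} and the limiting system in
Section~\ref{s_limit}. The results are stated in
Section~\ref{s_results}.

We write $\|\cdot\|$ for the Euclidean norm and $\B(z,u)$ for the
closed disk of radius~$u$ around~$z$. The positive constants $c,C$, and
those in $O(\cdot)$, may change from line to line. They depend only
on~$n$ and on the parameters fixed in the proof at hand. Throughout,
$L=\ln r$.

\subsection{The chain and its stationary law}
\label{s_chain}

Let $S$ be the simple random walk on~$\Z^2$, with law~$P_x$ when
started at~$x$. Let~$T_A$ (respectively,~$T_A^+$) be the first time
$j\geq0$ (respectively, $j\geq1$) with $S_j\in A$. We use the following
standard facts, see Sections~4.4 and~6.6 of~\cite{LL}. The potential
kernel~$a$ is harmonic outside the origin, and satisfies $a(0)=0$,
$a(1,0)=1$, $a(1,1)=4/\pi$, $a(2,0)=4-8/\pi$, and
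\begin{equation}
\label{a_asymp}
 a(x)=\frac2\pi\ln\|x\|+\mathrm{const}+O(\|x\|^{-2}).
\end{equation}
The harmonic measure of a finite nonempty set~$A$ is
$\hm_A(y)=\lim_{x\to\infty}P_x[S_{T_A}=y]$. The sum
$\sum_y\hm_A(y)a(x-y)$ has the same value $\capa(A)$ at all $x\in A$.
The function
\[
 g_A(x)=\sum_{y\in A}\hm_A(y)a(x-y)-\capa(A)
\]
is nonnegative, vanishes on~$A$, and is harmonic outside~$A$.

\begin{df}
HAT is the Markov chain $(U_t,t\geq0)$ on the $n$-element subsets
of~$\Z^2$, $n\geq2$, with the following transitions. Given $U_t=U$,
\emph{activate} a particle~$x$ chosen according to~$\hm_U$. Run~$S$
from~$x$ until the time $T=T_{U\setminus\{x\}}$, and set
$U_{t+1}=(U\setminus\{x\})\cup\{S_{T-1}\}$.
\end{df}

The new site is adjacent to an old one, so the diameter grows by at
most~$1$ in each step. A particle $x\in U$ is \emph{exposed} if it is
joined to infinity by a path avoiding $U\setminus\{x\}$. The next two
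facts are contained in Theorems~1.9 and~1.5 of~\cite{CGH}.

\begin{prop}
\label{p_CGH}
For each $n\geq2$ there are $c_0>0$ and $d_0<\infty$ such that:
\begin{itemize}
\item[(i)] if $|U|\leq n$ and $x\in U$ is exposed, then
$\hm_U(x)\geq c_0$;
\item[(ii)] if $|U_0|=n$ and $\diam U_0=d>d_0$, then, with probability
at least~$1/2$, $\diam U_t\leq d_0$ for some $t\leq\ln^2d$.
\end{itemize}
\end{prop}

The \emph{shape} of a set is its class under translations. With
$k\geq2$ particles, the shape has a unique stationary law~$\mu_k$, and
the position of the set, diffusively rescaled, converges to a Brownian
motion with variance $\chi_k^2>0$ per coordinate and per step. These
facts are from~\cite{CGH}, and we recover them in Lemma~\ref{l_free}.
(In~\cite{CGH} sets are identified under all lattice symmetries, which
makes no difference for the diameter.) We need one more constant:
\begin{equation}
\label{df_gamma}
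 \gamma_k=\int\gamma\,d\mu_k,\qquad
 \gamma(U)=\sum_{x\in U}\hm_U(x)\,g_{U\setminus\{x\}}(x).
\end{equation}
Since $0<\gamma(U)\leq C\ln(2+\diam U)$, Lemma~\ref{l_free} gives
$0<\gamma_k<\infty$. The term of~$\gamma(U)$ indexed by~$x$ equals
$\capa(U)-\capa(U\setminus\{x\})$, as one sees by evaluating the
bounded function $g_{U\setminus\{x\}}-g_U$ at infinity.

By a \emph{segment} we always mean a horizontal row of consecutive
sites.

\subsection{The limiting system of clusters}
\label{s_limit}

An \emph{ultrametric} on $\{1,\ldots,m\}$ is a metric~$\beta$ such that
$\beta_{ij}\leq\max(\beta_{il},\beta_{lj})$ for all $i,j,l$.
Given~$\beta$, define $w=(w_j)$ and $\kappa=(\kappa_{ij})$ by
\begin{equation}
\label{system}
 w_j+\sum_l\beta_{il}\kappa_{lj}=\delta_{ij},\qquad
 \sum_l\kappa_{lj}=0,\qquad 1\leq i,j\leq m.
\end{equation}
By Lemma~\ref{l_ultra} below, the solution is unique, $w_j>0$, and
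$\kappa_{ij}>0$ for $i\neq j$. For $2\leq m\leq n/2$, let
\[
 \KK_m=\{k\in\Z^m: k_i\geq2\text{ for all }i,\ k_1+\cdots+k_m=n\}.
\]
Write $k^{ij}$ for the vector obtained from~$k$ by moving one unit from
coordinate~$i$ to coordinate~$j$.

\begin{df}
\label{df_limit}
The \emph{$\beta$-cluster process} $(k(t),X(t))$ is defined as follows.
The sizes~$k(t)$ form a Markov chain which jumps from $k\in\KK_m$
to~$k^{ij}$ at rate
\[
 q_{ij}(k)=\frac\pi2\,w_i\,\kappa_{ij}\,\gamma_{k_i},\qquad i\neq j.
\]
The positions $X_i(t)\in\R^2$ start at~$0$ and satisfy
$dX_i=\sqrt{w_i}\,\chi_{k_i(t)}\,dW_i$, where $W_1,\ldots,W_m$ are
planar Brownian motions, independent of each other and of the sizes.
The process is frozen at the first time~$\zeta$ when some size
equals~$1$.
\end{df}

Let $Q$ be the generator of the sizes, killed on leaving~$\KK_m$, and
put $v(k)=w_1\chi^2_{k_1}+w_2\chi^2_{k_2}$. The matrix
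$\diag(v)^{-1}Q$ is irreducible. By the Perron--Frobenius theorem,
there is a unique $\lambda(\beta)>0$ for which the equation
\begin{equation}
\label{eigen}
 Q\phi+\lambda(\beta)\,v\,\phi=0
\end{equation}
has a positive solution~$\phi$ on~$\KK_m$. Define
\begin{equation}
\label{df_alpha}
 \alpha_n=\min\sqrt{2\lambda(\beta)},
\end{equation}
where the minimum is over $2\leq m\leq n/2$ and over the ultrametrics
on $\{1,\ldots,m\}$ with $\beta_{12}=\max_{i,j}\beta_{ij}=1$.
Lemma~\ref{l_ultra} shows that the minimum is attained, so that
$0<\alpha_n<\infty$.

\subsection{Main results}
\label{s_results}

\begin{theo}
\label{t_tail}
For every $n\geq4$,
\[
 \lim_{r\to\infty}\frac{\sqrt{\ln r}}{r}\,\ln\mu_n[\diam\geq r]=-\alpha_n.
\]
Moreover, $\alpha_4=\pi$ and $\alpha_5=\pi(1+2\pi\chi_3^2)^{-1/2}$.
\end{theo}

In particular, for $n\geq4$ the stationary diameter has no finite
exponential moment. We also obtain the growth of the largest diameter
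seen along a trajectory.

\begin{theo}
\label{t_max}
For every $n\geq4$ and every initial set, almost surely
\[
 \lim_{t\to\infty}\frac{\max_{u\leq t}\diam U_u}{\ln t\,\sqrt{\ln\ln t}}
 =\frac1{\alpha_n}.
\]
\end{theo}

\begin{rem}
\label{r_small}
The assumption $n\geq4$ is necessary. For $n=2$ the stationary diameter
equals~$1$. For $n=3$ one has
$e^{-Cr}\leq\mu_3[\diam\geq r]\leq e^{-cr}$ for large~$r$, see
Section~\ref{s_end}. For $n\geq6$ we do not identify the minimizer
in~\eqref{df_alpha}.
\end{rem}

Both theorems rest on the following scaling limit. Fix $m\geq2$ and
$k\in\KK_m$, and let $r\to\infty$ along a sequence. Suppose that~$U_0$,
which depends on~$r$, is a union of segments with $k_1,\ldots,k_m$
sites, whose left ends $z_1,\ldots,z_m$ satisfy
\begin{equation}
\label{geometry}
 L^{-1}\ln\|z_i-z_j\|\to\beta_{ij}\in(0,\infty),\qquad i\neq j.
\end{equation}
By the triangle inequality, $\beta$ is an ultrametric. Let
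$C_i(t)=U_t\cap\B(z_i,L^3)$, and let $z_i(t)$ be the lexicographically
smallest point of~$C_i(t)$. Let~$\zeta_r$ be the first time when
$|C_i(t)|\leq1$ for some~$i$, and put $\theta=\lfloor L^{2/5}\rfloor$.

\begin{theo}
\label{t_scaling}
\begin{itemize}
\item[(i)] The process
\[
 t\mapsto\Big(|C_i(u)|,\ \frac{z_i(u)-z_i}{\sqrt L}\Big)_{i\leq m},
 \qquad u=\lfloor Lt\rfloor\wedge\zeta_r,
\]
converges in law, in the Skorohod topology, to the $\beta$-cluster
process started from~$k$. Jointly, $\zeta_r/L$ converges to~$\zeta$.
\item[(ii)] With probability tending to~$1$, the times when all
the~$C_i$ are segments divide $[0,\zeta_r]$ into intervals of length at
most~$\theta$, and some~$C_i$ becomes empty by the time
$\zeta_r+\theta$.
\end{itemize}
\end{theo}

\section{Auxiliary facts}

\subsection{Hitting probabilities for distant clusters}

For a finite set $Z=\{z_1,\ldots,z_m\}$, put
$K_{ij}=P_{z_i}[S_{T_Z^+}=z_j]-\delta_{ij}$. This matrix is symmetric
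and its rows sum to zero. For all $y\in\Z^2$,
\begin{equation}
\label{Spitzer}
 P_y[S_{T_Z}=z_j]=\hm_Z(z_j)+\sum_lK_{lj}\,a(y-z_l).
\end{equation}
Indeed, the difference of the two sides is harmonic on all of~$\Z^2$
and vanishes at infinity. The walk from~$z_i$ hits~$z_j$ before
returning to~$z_i$ with probability $1/(2a(z_i-z_j))$, and therefore
\begin{equation}
\label{K_bounds}
 0\leq K_{ij}\leq\frac1{2a(z_i-z_j)}\leq\sum_{l\neq i}K_{il},
 \qquad i\neq j.
\end{equation}

Let $s_0=100n^2$. Suppose that $m\geq2$ and that
$s:=\min_{i\neq j}\|z_i-z_j\|\geq s_0$. We say that~$U$ is
\emph{clustered around}~$Z$ if it is the union of the \emph{clusters}
$C_i=U\cap\B(z_i,\sqrt s)$ and none of them is empty. In that case we
write
\[
 D=2+\max_i\diam C_i,\qquad\eps=\frac{\ln D}{\ln s}.
\]

\begin{lem}
\label{l_hitting}
Let $U$ be clustered around~$Z$, with $|U|\leq n+1$, and let
$x\in C_i$. Then
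\begin{equation}
\label{activation}
 \hm_U(x)=\hm_Z(z_i)\hm_{C_i}(x)+O(\eps).
\end{equation}
If $|C_i|\geq2$ and $j\neq i$, then
\begin{equation}
\label{transport}
 P_x\big[S_{T_{U\setminus\{x\}}}\in C_j\big]
 =K_{ij}\,g_{C_i\setminus\{x\}}(x)+O(\eps^2)=O(\eps).
\end{equation}
\end{lem}

\begin{proof}
Let $A=U$ for~\eqref{activation} and $A=U\setminus\{x\}$
for~\eqref{transport}, and put $A_l=A\cap C_l$. Fix~$j$ and consider
\[
 f(y)=\hm_Z(z_j)+\sum_lK_{lj}\,g_{A_l}(y).
\]
This function is harmonic outside~$A$. We have $\sum_lK_{lj}=0$,
$K_{lj}=O(1/\ln s)$ and $\capa(A_l)=O(\ln D)$. Hence~$f$ is bounded,
and its limit at infinity is $\hm_Z(z_j)+O(\eps)$.

For $y\in\B(z_p,\sqrt s)$ and $l\neq p$, \eqref{a_asymp} gives
$g_{A_l}(y)=a(z_p-z_l)-\capa(A_l)+O(s^{-1/2})$. By~\eqref{Spitzer} at
the point~$z_p$, for such~$y$,
\begin{equation}
\label{f_local}
 f(y)=\delta_{pj}+K_{pj}\,g_{A_p}(y)+u_p+O(s^{-1/2}),
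\end{equation}
where $u_p=-\sum_{l\neq p}K_{lj}\capa(A_l)=O(\eps)$. Optional stopping
now gives, for all $y\in\Z^2$,
\begin{equation}
\label{f_global}
 f(y)=P_y[S_{T_A}\in A_j]+\sum_pu_pP_y[S_{T_A}\in A_p]+O(s^{-1/2}).
\end{equation}
Note that $s^{-1/2}=O(\eps^2)$.

Take $A=U\setminus\{x\}$, $y=x$ and $j\neq i$.
Comparing~\eqref{f_local} with~\eqref{f_global}, we get
\[
 P_x[S_{T_A}\in C_j]=K_{ij}\,g_{A_i}(x)
 +\sum_{p\neq i}(u_i-u_p)P_x[S_{T_A}\in C_p]+O(\eps^2).
\]
Since $g_{A_i}(x)=O(\ln D)$, the right-hand side is $O(\eps)$.
Inserting this bound into the sum proves~\eqref{transport}.

Now take $A=U$ and let $y\to\infty$ in~\eqref{f_global}. This gives
$\hm_U(C_j)=\hm_Z(z_j)+O(\eps)$. Let $h(y)=P_y[S_{T_{C_i}}=x]$.
Formula~\eqref{Spitzer}, applied to the set~$C_i$, shows that
$h=\hm_{C_i}(x)+O(s^{-1/2})$ on $U\setminus C_i$. By the Markov
property at~$T_U$,
\[
 \hm_{C_i}(x)=\sum_{y\in U}\hm_U(y)h(y)
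 =\hm_U(x)+(1-\hm_U(C_i))\hm_{C_i}(x)+O(s^{-1/2}),
\]
and~\eqref{activation} follows.
\end{proof}

A step in which a particle of~$C_i$ is activated and its walk ends
in~$C_j$, $j\neq i$, is called a \emph{transfer} from~$i$ to~$j$.

\begin{cor}
\label{c_transfer}
Let $U_t$ be clustered around~$Z$, and let $i\neq j$.
\begin{itemize}
\item[(i)] If $|C_i|\geq2$, the next step is a transfer from~$i$ to~$j$
with probability $\hm_Z(z_i)K_{ij}\gamma(C_i)+O(\eps^2)$.
\item[(ii)] If all clusters are segments (single sites are allowed),
the next step transfers the left end of~$C_i$ to~$C_j$ with probability
at least $cK_{ij}-C/\ln^2s$.
\end{itemize}
\end{cor}

\begin{proof}
For~(i), multiply~\eqref{activation} by~\eqref{transport} and sum
over~$x$. For~(ii), the left end~$x$ is exposed, so it is activated
with probability at least~$c_0$. If $|C_i|\geq2$,
apply~\eqref{transport}. If $C_i=\{x\}$, add the right neighbour of~$x$
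as a fictitious obstacle. This can only decrease the probability that
the walk ends in~$C_j$, and~\eqref{transport} applies again.
\end{proof}

\subsection{Ultrametrics and the principal eigenvalue}

We first show how to realize an ultrametric~$\beta$ by points on a
line. For $i\geq2$, let $b_i=\min_{j<i}\beta_{ij}$, and choose a
\emph{parent} $p(i)<i$ attaining this minimum. This defines a tree on
$\{1,\ldots,m\}$, and we give the edge $\{i,p(i)\}$ the label~$b_i$.
Then
\begin{equation}
\label{path_max}
 \beta_{ij}\text{ is the largest label on the path from $i$ to $j$.}
\end{equation}
Indeed, if $i>j$, the path starts with the edge to~$p(i)$. Since
$b_i\leq\beta_{ij}$, the ultrametric inequality gives
$\beta_{ij}=\max(b_i,\beta_{p(i)j})$, and we conclude by induction on
$i+j$.

For $0\leq\eta<\min_{i\neq j}\beta_{ij}$, put $h_1=0$ and
$h_i=h_{p(i)}+3^i\lfloor r^{b_i-\eta}\rfloor$. A nonempty signed sum of
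distinct powers of~$3$ is not zero. So, by~\eqref{path_max}, for
large~$r$,
\begin{equation}
\label{heights}
 c\,r^{\beta_{ij}-\eta}\leq|h_i-h_j|\leq C\,r^{\beta_{ij}-\eta},
 \qquad i\neq j.
\end{equation}

\begin{lem}
\label{l_ultra}
\begin{itemize}
\item[(i)] The system~\eqref{system} has a unique solution. It is
continuous in~$\beta$, with $w_j>0$, and $\kappa_{ij}>0$ for $i\neq j$.
\item[(ii)] If~\eqref{geometry} holds, then $\hm_Z(z_j)\to w_j$ and
$LK_{ij}\to\frac\pi2\kappa_{ij}$.
\item[(iii)] $\lambda(\beta)$ is continuous in~$\beta$, and
$\lambda(\beta)\geq c/\min_{i\neq j}\beta_{ij}$ with $c=c(n)$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the metric tree with leaves $1,\ldots,m$ at height~$0$, in
which the lines from~$i$ and~$j$ merge at height~$\beta_{ij}$. Its
distance satisfies $d(i,j)=2\beta_{ij}$. Fix~$j$. Given numbers~$w_j$
and~$\kappa_{lj}$ with $\sum_l\kappa_{lj}=0$, put
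\[
 F(x)=w_j+\frac12\sum_l\kappa_{lj}\,d(x,l).
\]
This function is linear on the edges. At an internal vertex, the sum of
the outgoing slopes of $d(\cdot,l)$ does not depend on~$l$, so the
outgoing slopes of~$F$ sum to zero. At the leaf~$i$, the value of~$F$
is $w_j+\sum_l\beta_{il}\kappa_{lj}$ and its outgoing slope
is~$\kappa_{ij}$. At the root its value is~$w_j$. By the maximum
principle, the homogeneous version of~\eqref{system} has only the zero
solution. This gives existence, uniqueness and continuity. If
$F(i)=\delta_{ij}$ at the leaves, then $F>0$ at all other points, which
completes the proof of~(i).

Equations~\eqref{Spitzer} at $y=z_1,\ldots,z_m$ say that $\hm_Z$ and
$\frac2\pi LK$ solve~\eqref{system} with $\beta_{il}$ replaced by
$\pi a(z_i-z_l)/(2L)$. These coefficients converge to~$\beta_{il}$, and
(ii) follows.

By~\eqref{heights} with $\eta=0$, every~$\beta$ arises as a
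limit~\eqref{geometry}. So~(ii), Proposition~\ref{p_CGH}~(i)
and~\eqref{K_bounds} show that~$\kappa$ is symmetric, that
$w_i\geq c_0$, and that
$\bar\kappa_i:=\sum_{l\neq i}\kappa_{il}\geq1/(2\beta_{ij})$ for all
$j\neq i$. The size~$k_i(t)$ decreases at rate at least
$c\bar\kappa_i$ and increases at rate at most $C\bar\kappa_i$. Hence,
from any state, $\zeta\leq1/\bar\kappa_i$ with probability at
least~$c$. Now $\lambda(\beta)$ is the exponential decay rate of the
tail of $\int_0^\zeta v(k(t))\,dt\leq C\zeta$, which gives the bound
in~(iii). Continuity holds because the Perron eigenvalue is simple.
\end{proof}

By compactness, (i) and~(ii) imply that, for fixed $\eta>0$ and
large~$r$,
\begin{equation}
\label{K_lower}
 K_{ij}\geq c(\eta)/L\text{ for all $i\neq j$, if all distances in $Z$
 lie in }[r^\eta,r^2].
\end{equation}

Let $e$ be a unit vector, $Y(t)=(X_2(t)-X_1(t))\cdot e$, and
$\nu=\sqrt{2\lambda(\beta)}$. Extend~$\phi$ by zero outside~$\KK_m$.
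Before~$\zeta$, the quadratic variation of~$Y$ grows at
rate~$v(k(t))$. So~\eqref{eigen} shows that
\begin{equation}
\label{martingale}
 M_t=e^{\nu Y(t)}\,\frac{\phi(k(t))}{\phi(k(0))}
\end{equation}
is a martingale. Optional stopping gives
$\IP[\sup Y>u]\leq(\max_{\KK_m}\phi/\min_{\KK_m}\phi)\,e^{-\nu u}$, and
the prefactor is continuous in~$\beta$. After relabelling the clusters,
we obtain the following. If all the nonzero values of~$\beta$ lie in
$[\eta,1]$ and $\beta_{ij}=1$, then
\begin{equation}
\label{limit_tail}
 \IP\Big[\sup_t\,(X_j(t)-X_i(t))\cdot e>u\Big]
 \leq C(\eta)\,e^{-\alpha_nu},\qquad u\geq0.
\end{equation}

\subsection{Forced moves}
\label{s_forced}

Suppose that $x\in U$ is exposed, that~$y$ has a neighbour in
$U\setminus\{x\}$, and that some path of length~$j$ from~$x$ to~$y$
avoids $U\setminus\{x\}$. Then the chain moves~$x$ to~$y$ with
probability at least $c_04^{-j-1}$. Consequently, each of the following
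operations on a segment with $k\geq2$ sites takes at most~$2n$ steps
and has probability at least~$c$. We use them when the other particles
form segments far from each other and at distance at least~$5n$ from
the given one.
\begin{itemize}
\item \emph{Absorbing.} A particle adjacent to the segment is carried
to its right end.
\item \emph{Shifting horizontally.} One end is carried along the row
above to the other end. The same move, repeated, detaches the last
$k'\geq2$ sites of a longer segment and moves them to the right.
\item \emph{Shifting vertically.} The left end is carried to the site
above (or below) the right end. The other particles are carried,
leftmost first, to the right end of this new row, which is then shifted
$k-1$ times to the left.
\end{itemize}

For $s\geq s_0$, call a set \emph{$s$-tidy} if it is a union of
$m\geq1$ segments, each with at least two sites, whose left ends are at
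mutual distances at least~$s$.

\begin{lem}
\label{l_tidy}
\begin{itemize}
\item[(i)] If $\diam U_0\leq d$, the chain becomes a single segment
within~$2n$ steps with probability at least $c(d)$.
\item[(ii)] From any~$U_0$, the chain becomes $s$-tidy within~$2n$
steps with probability at least $c(s)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $U_0$ is divided into groups of diameter at most~$d$, at
mutual distances at least $30(d+n)$. All the moves below, except the
jumps of isolated particles, take place in disjoint, non-adjacent
squares of side $d+4n+4$, one for each group. The boundaries of these
squares are joined to infinity by vacant paths.

As long as some group is a single particle, activate it. It lands next
to another group, and we add it to that group. This takes at most~$n$
steps.

Then straighten each remaining group as follows. Let~$I$ initially
consist of one of its rightmost particles. Take a leftmost particle of
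the group outside~$I$. It can walk to the left up to the boundary of
the square, go around, and come in along the row of~$I$ to the site
just right of~$I$. Add that site to~$I$, and repeat. This takes at
most~$n$ steps in total, each of probability at least~$c(d)$. With one
group, this proves~(i).

For~(ii), begin with $n$ groups of one particle and $d=1$. Whenever two
groups are within distance $s+30(d+n)$, merge them and replace~$d$ by
$2d+s+30(d+n)$. This ends with~$d$ bounded in terms of~$s$ and~$n$. The
procedure above then produces an $s$-tidy set.
\end{proof}

\subsection{Non-interacting clusters}
\label{s_free}

Fix sizes $k_1,\ldots,k_m\geq2$ with sum at most~$n$, and a probability
vector~$w$ with all $w_i\geq c_0$. The \emph{free system} consists
of~$m$ sets $C_1(t),\ldots,C_m(t)$ of these sizes. At each step an
index~$i$ is chosen with law~$w$, independently of the past, and~$C_i$
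makes one step of HAT as if the other sets were absent. Put
$D_t=2+\max_i\diam C_i(t)$. Let~$\sigma$ be the first time $t\geq1$
when all the sets are segments.

\begin{lem}
\label{l_free}
The following hold uniformly in~$w$.
\begin{itemize}
\item[(i)] If $t\geq2$ and $D_0\leq4t$, then
$\IP[\sigma>t]\leq C\exp(-ct/\ln^2t)$. The shapes have the unique
stationary law $\bigotimes_i\mu_{k_i}$, under which all moments of the
diameters are finite.
\end{itemize}
Suppose now that all the sets are segments at time~$0$.
\begin{itemize}
\item[(ii)] For every~$t$, all the sets are segments at time~$t$ with
probability at least $c_1=c_1(n)>0$, and $\IE\ln D_t\leq C$. The
probability that, by time~$t$, a particle of some~$C_i$ gets farther
than $u\sqrt t$ from~$C_i(0)$ is at most $C/u^2$.
\item[(iii)] The mean $\bar\sigma(k)=\IE\sigma$ does not depend on~$w$,
and $\IE\sum_{t<\sigma}\gamma(C_i(t))=\bar\sigma(k)\gamma_{k_i}$. The
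displacements $\xi_1,\ldots,\xi_m\in\Z^2$ of the segments at
time~$\sigma$ are centred and uncorrelated, and~$\xi_i$ has covariance
matrix $\bar\sigma(k)w_i\chi_{k_i}^2\mathrm{Id}$.
\end{itemize}
\end{lem}

\begin{proof}
First let $m=1$. By Proposition~\ref{p_CGH}~(ii) and
Lemma~\ref{l_tidy}~(i), we have $\sigma\leq C\ln^2D_0$ with probability
at least~$c$. In~(i), $D_u\leq5t$ for all $u\leq t$, so the tail bound
follows by cutting $[0,t]$ into intervals of length $C\ln^2t$.

Thus the segment is a positive recurrent shape, accessible from all
others, and its return time has all moments. This gives the unique
stationary law and the moments of the diameter. The segment also has a
positive holding probability. So, starting from a segment, the
probability of being a segment at time~$t$ is bounded below, uniformly
in~$t$.

The displacement over one cycle is nondegenerate, and it is symmetric,
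by reflection in the centre of the segment. The central limit theorem
for regenerative processes therefore applies to the position, with a
covariance that does not depend on the initial shape. This covariance
is invariant under rotation by~$\pi/2$, so it has the form
$\chi_{k_1}^2\mathrm{Id}$.

For general~$m$, condition on the sequence of chosen indices. The sets
then evolve independently. With probability at least~$1/2$, each of
them makes at least $C\ln^2D_0$ steps by the time
$\lceil C'\ln^2D_0\rceil$. By the case $m=1$, all of them are segments
at that time with probability at least~$c$. The tail bound follows as
before, and the same conditioning gives the first claim of~(ii). The
product measure is clearly stationary.

The law of the shapes at time~$t$, started from segments, is at most a
constant times the stationary law. This gives $\IE\ln D_t\leq C$. At
most~$t$ cycles begin before time~$t$. The last claim of~(ii) follows
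from Kolmogorov's inequality for the displacements over these cycles,
and Chebyshev's inequality for their lengths.

The first two claims of~(iii) are Kac's formula and the cycle formula.
The~$\xi_i$ are centred by symmetry. By time~$t$, the set~$C_i$ has
made $(w_i+o(1))t$ steps. So the positions, divided by~$\sqrt t$,
converge to independent Gaussian vectors with covariances
$w_i\chi^2_{k_i}\mathrm{Id}$. Comparing this with the central limit
theorem over cycles identifies the covariance of $(\xi_i)$.
\end{proof}

Suppose that $U_t$ is clustered around~$Z$, with all clusters of size
at least~$2$. We couple its next step with a step of the free system
from the same sets, with weights $w_i=\hm_Z(z_i)\geq c_0$. The
activated particles are coupled maximally. When they agree, the same
walk is used in both systems. Call the step a \emph{discrepancy} if the
activated particles differ or if HAT makes a transfer. Otherwise, the
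two systems make the same move. By Lemma~\ref{l_hitting},
\begin{equation}
\label{discrepancy}
 \IP[\text{the next step is a discrepancy}\mid\text{the past}]
 \leq C\,\frac{\ln D_t}{\ln s}.
\end{equation}

\subsection{Displacement before the clusters are well separated}

Let $\rho_s$ be the first time $t\geq0$ when $U_t$ is $s$-tidy. It is
a.s.\ finite, since a single segment is $s$-tidy. Put
\[
 \Delta_s=\max_{t\leq\rho_s}\ \max_{x\in U_t}\dist(x,U_0).
\]
The next estimate will allow us to start from an arbitrary set.

\begin{lem}
\label{l_displacement}
For all $s\geq s_0$, $u\geq0$ and all initial sets,
\[
 \IP\big[\Delta_s>u\sqrt{\ln s}\big]\leq Ce^{-cu}.
\]
\end{lem}

\begin{proof}
The distance $\max_{x\in U_t}\dist(x,U_0)$ grows by at most~$1$ per
step. By the strong Markov property, it is thus enough to prove that
\begin{equation}
\label{one_try}
 \IP\big[\Delta_s\leq C\sqrt{\ln s}\big]\geq c
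 \quad\text{for all initial sets.}
\end{equation}

\emph{Removing one particle.} Let $s_1$ be a large constant. Suppose
that~$U_0$ is $s_1$-tidy with $m\geq2$ segments. Let~$Z$ be the set of
their left ends and~$s'$ the least distance in~$Z$. Suppose that~$z_i$
is within~$4s'$ of another point of~$Z$. We claim that, with
probability at least~$c$, the chain reaches a union of~$m$ segments, in
which the $i$th has lost one particle to another, without going farther
than $C\sqrt{\ln s'}$ from~$U_0$.

Couple the chain with the free system for
$T=\lfloor\delta\ln s'\rfloor$ steps. By~\eqref{discrepancy} and
Lemma~\ref{l_free}~(ii), a discrepancy occurs with probability at most
$C\delta$. Fix~$\delta$ so that this is at most $c_1/4$, and take~$s_1$
so large that $T\geq1$. Fix~$u$ with $C/u^2\leq c_1/4$ in
Lemma~\ref{l_free}~(ii). For $t<T$, let~$E_t$ be the event that
\begin{itemize}
\item the first~$t$ steps contain no discrepancy,
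\item up to time~$t$ all particles stay within $u\sqrt T$ of~$U_0$, and
\item all clusters are segments at time~$t$.
\end{itemize}
Then $\IP[E_t]\geq c_1/2$. Given~$E_t$, the next step transfers the
left end of the $i$th segment with probability at least
\[
 c\sum_{j\neq i}K_{ij}-\frac C{\ln^2s'}\geq\frac{c'}{\ln s'},
\]
by Corollary~\ref{c_transfer}~(ii) and~\eqref{K_bounds}. A transfer is
a discrepancy, so the resulting events are disjoint for different~$t$.
Their union has probability at least $cT/\ln s'\geq c'$. Absorbing the
transferred particle proves the claim.

\emph{Removing one segment.} Let $s'\geq2s_1$, and let~$z_i$ belong to
a pair at distance~$s'$. Apply the claim repeatedly, until the $i$th
segment is a single particle. Activate that particle and absorb it
where it lands. If~$s_1$ is large, the distances between segments
change by less than $s'/2$ in total, so the hypotheses of the claim
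remain valid. With probability at least~$c$, we get an $(s'/2)$-tidy
set with $m-1$ segments, after a displacement of at most
$C\sqrt{\ln s'}$.

To prove~\eqref{one_try}, first reach a $2^ns_1$-tidy set by
Lemma~\ref{l_tidy}~(ii). Then remove segments one at a time until the
set is $s$-tidy. There are fewer than~$n$ removals, and $s'<s$ at the
beginning of each.
\end{proof}

\section{Proofs of the main results}

Start HAT from a segment with~$n$ sites. Let~$\tau$ be the first time
$t\geq1$ when it is again a segment, and let
$R=\max_{t<\tau}\diam U_t$. After proving Theorem~\ref{t_scaling}, we
show in Sections~\ref{s_upper} and~\ref{s_lower} that
\begin{equation}
\label{excursion}
 \IP[R\geq r]=\exp\Big(-(\alpha_n+o(1))\frac r{\sqrt L}\Big).
\end{equation}
Theorems~\ref{t_tail} and~\ref{t_max} are deduced from this in
Section~\ref{s_end}.

\subsection{Proof of Theorem~\ref{t_scaling}}

We analyse one cycle. Start HAT from a union of~$m$ segments with sizes
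$k\in\KK_m$, the $i$th of which has its left end within~$L^2$ of~$z_i$.
All the estimates below are uniform over such starting sets.
Let~$\hat\sigma$ be the first time $t\geq1$ when either all clusters
are segments or some cluster is a single particle. Let
$\hat\xi\in(\Z^2)^m$ be the displacement of the points $z_i(\cdot)$ at
that time.

Couple HAT with the free system with weights $\hm_Z(z_i)$, whose cycle
is described by $(\sigma,\xi)$. After the first discrepancy, if the
cycle is not over, couple HAT with a new free system started from its
current clusters. We have $\ln s\geq cL$ and $D_t\leq n+2+t$. So,
by~\eqref{discrepancy}, step number $t+1\leq\theta$ is a discrepancy
with conditional probability at most $C\ln(t+2)/L$. Together with
Lemma~\ref{l_free}~(i), this gives three estimates.
\begin{itemize}
\item[(a)] The probability of a discrepancy in the first
$\hat\sigma\wedge\theta$ steps is at most
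$\sum_t\IP[\sigma>t]\,C\ln(t+2)/L=O(1/L)$.
\item[(b)] The probability of two such discrepancies is at most
$(C\theta\ln\theta/L)^2=o(1/L)$.
\item[(c)] $\IP[\hat\sigma>\theta]=o(1/L)$. Indeed, outside the event
in~(b), this requires one of the two free systems to need more than
$\theta/2$ steps to consist of segments.
\end{itemize}

By~(b) and~(c), up to an event of probability $o(1/L)$, the sizes
change during the cycle exactly when its first discrepancy is a
transfer. Sum the estimate of Corollary~\ref{c_transfer}~(i) over the
times $t<\sigma\wedge\theta$ with no earlier discrepancy. By~(a) and
the tail bound on~$\sigma$, extending the sum to all $t<\sigma$ changes
its expectation by $o(1/L)$. Using Lemma~\ref{l_free}~(iii) and
Lemma~\ref{l_ultra}~(ii), we obtain
\begin{align}
 \IP[\text{the sizes at time $\hat\sigma$ are }k^{ij}]
 &=\hm_Z(z_i)K_{ij}\,\bar\sigma(k)\gamma_{k_i}+o(1/L)\nonumber\\
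 &=\frac{\bar\sigma(k)\,q_{ij}(k)+o(1)}L.\label{cycle_jump}
\end{align}
All other changes of the sizes have probability $o(1/L)$.

On $\{\hat\sigma>\theta\}$, replace the increments of time, positions
and sizes by zero. By~(c), this affects one of the first $O(L)$ cycles
with probability $o(1)$. Now $(\hat\sigma,\hat\xi)$ is bounded
by~$C\theta$, and equals $(\sigma,\xi)$ outside an event of probability
$O(1/L)$. Since $\theta/L=o(L^{-1/2})$ and $\theta^2/L\to0$,
Lemma~\ref{l_free} gives
\begin{equation}
\label{cycle_moments}
\begin{gathered}
 \IE\hat\sigma\to\bar\sigma(k),\qquad\IE\hat\xi=o(L^{-1/2}),\\
 \IE\hat\xi_i\hat\xi_j^{\mathsf T}
 \to\delta_{ij}\,\bar\sigma(k)\,w_i\chi^2_{k_i}\mathrm{Id}.
\end{gathered}
\end{equation}

Record, at the ends of successive cycles, the sizes~$k$, the
displacements~$x$ divided by~$\sqrt L$, and the elapsed time~$u$
divided by~$L$. This is a Markov chain. We freeze it when a size
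equals~$1$, and also if a displacement exceeds~$L^2$, which cannot
happen in $O(L)$ cycles. The jumps of $(x,u)$ are uniformly $o(1)$.
Let $f(k,x,u)$ be smooth and compactly supported.
By~\eqref{cycle_jump}, \eqref{cycle_moments} and Taylor's formula, $L$
times the expected increment of~$f$ converges uniformly to
\[
 \bar\sigma(k)\Big(\partial_uf+\sum_i\frac{w_i\chi^2_{k_i}}2\Delta_{x_i}f
 +\sum_{i\neq j}q_{ij}(k)\big(f(k^{ij},x,u)-f(k,x,u)\big)\Big)
\]
for $k\in\KK_m$. By Theorems~1.6.5 and~4.2.6 of~\cite{EK}, the chain,
run at~$L$ cycles per unit of time, converges to the Feller process
with this generator. Until the freezing time, which is a.s.\ finite,
the coordinate~$u$ of the limit grows at rate~$\bar\sigma(k)$. Using it
as the clock removes the factor~$\bar\sigma(k)$ and gives the
$\beta$-cluster process. Within a cycle the points $z_i(\cdot)$ move by
at most $n+\theta=o(\sqrt L)$. This proves~(i) and the first claim
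of~(ii).

At time~$\zeta_r$, exactly one cluster is a single particle. As long as
it remains so, it is activated at each step with probability at
least~$c_0$, and then its cluster becomes empty.
By~\eqref{transport}, the probability that another transfer precedes
this within~$\theta$ steps is $O(\theta\ln\theta/L)$. This proves the
second claim of~(ii). \qed

\subsection{The upper bound}
\label{s_upper}

Fix $0<\ell<\alpha_n$. Let~$\tau_r$ be the first time $t\geq0$ when
$U_t$ is a single segment or has diameter at least~$r$, and put
\[
 F(U)=\max(\diam U,\,r/L).
\]
We claim that there is $C_*=C_*(n,\ell)$ such that, for every $y>0$,
\begin{equation}
\label{block_upper}
 \limsup_{r\to\infty}\ \sup_{U_0}\
 \IP\Big[\max_{t\leq\tau_r}F(U_t)-F(U_0)\geq y\sqrt L\Big]
 \leq C_*e^{-\ell y}.
\end{equation}

Let $s=r^\eta$. By Lemma~\ref{l_displacement}, we can fix
$\eta\in(0,1)$ so small that, for large~$r$ and all initial sets,
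\begin{equation}
\label{type_I}
 \IE\exp\big(2\ell\Delta_s/\sqrt L\big)\leq2.
\end{equation}
Divide $[0,\tau_r]$ into stages of two alternating types, beginning
with the first. A stage of the first type lasts until the set is
$s$-tidy. A stage of the second type starts from an $s$-tidy set with
$m\geq2$ segments and diameter less than~$r$. It lasts until one of the
corresponding clusters $C_i(t)$ is empty. The last stage is cut off
at~$\tau_r$. For each stage, let $J\geq0$ be the maximal increase
of~$F$ above its value at the start of the stage, divided
by~$\sqrt L$.

For the first type, $J\leq2\Delta_s/\sqrt L$, so
$\IE e^{\ell J}\leq2$ by~\eqref{type_I}. For the second type we show
that
\begin{equation}
\label{type_II}
 \limsup_{r\to\infty}\ \sup\ \IE e^{\ell(J\wedge y)}\leq C_1,
\end{equation}
where the supremum is over the starting sets and~$C_1$ does not depend
on~$y$. Take any sequence of starting sets. Along a subsequence, $m$
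and the sizes are constant, \eqref{geometry} holds with
$\beta_{ij}\in[\eta,1]$, and $(z_j-z_i)/\|z_j-z_i\|$ converges to
some~$e_{ij}$. By Theorem~\ref{t_scaling}, with probability tending
to~$1$, throughout the stage the clusters have diameters $o(\sqrt L)$
and stay within~$L$ of the points~$z_i$. Two clusters with
$\beta_{ij}<1$ then remain at distance less than $r/(2L)$, and do not
affect~$F$. For the other pairs, we expand the distance to first order
in the displacements. It follows that~$J$ is bounded by a random
variable converging in law to
\[
 \max_{i,j:\,\beta_{ij}=1}\ \sup_t\,(X_j(t)-X_i(t))\cdot e_{ij},
\]
where an empty maximum is~$0$. Since $\ell<\alpha_n$,
\eqref{type_II} follows from~\eqref{limit_tail}.

Next we bound the number of stages. Consider a stage of the second type
and the following stage of the first type. With probability tending
to~$1$, uniformly in the starting set, either~$\tau_r$ is reached, or
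at their end all particles lie within~$2L$ of some $m-1$ of the
points~$z_i$. This follows from Theorem~\ref{t_scaling}, by the same
subsequence argument, and from Lemma~\ref{l_displacement}. An $s$-tidy
set with this property has at most $m-1$ segments, because $s>4L$. As
$m\leq n/2$, there are at most~$n$ stages with probability $1-o(1)$.

On this event, an increase of~$F$ by $y\sqrt L$ implies that the
variables $J\wedge y$ of the first~$n$ stages sum to at least~$y$. The
strong Markov property and Chebyshev's inequality
give~\eqref{block_upper}, with $C_*=(C_1+2)^n$.

Now $F$ grows by at most~$1$ per step. On $\{R\geq r\}$, the chain,
started at time~$1$, crosses all the levels
$r/L+j(y\sqrt L+1)\leq r$ before becoming a segment.
Apply~\eqref{block_upper} at the successive crossing times. For
large~$r$,
\[
 \IP[R\geq r]\leq
 \big(2C_*e^{-\ell y}\big)^{\lfloor(r-r/L)/(y\sqrt L+1)\rfloor}.
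\]
Hence
\[
 \limsup_{r\to\infty}\frac{\sqrt L}r\ln\IP[R\geq r]
 \leq-\ell+\frac{\ln(2C_*)}y.
\]
Letting $y\to\infty$ and then $\ell\uparrow\alpha_n$ proves the upper
bound in~\eqref{excursion}.

\subsection{The lower bound}
\label{s_lower}

Let $m$ and~$\beta$ attain the minimum in~\eqref{df_alpha}. Fix
$k\in\KK_m$ and $\ell>\alpha_n$. We will drive clusters~$1$ and~$2$
apart horizontally, in blocks of order~$L$ steps, while keeping the
exponents of all distances close to~$\beta$. The difficulty is that a
cluster~$i$ with $\beta_{1i}<1$ has to stay near cluster~$1$, and
dragging it along would change the constant. Instead, we let it fall
behind, dissolve it, and build it again. Superscripts $(1)$ and $(2)$
denote the horizontal and vertical coordinates.

\medskip
\emph{Step 1: one block.} Let $Y=X^{(1)}_2-X_1^{(1)}$, and tilt the law
of the $\beta$-cluster process by the martingale~\eqref{martingale}, in
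which now $\nu=\alpha_n$. Under the tilted law, the sizes form an
irreducible chain on~$\KK_m$ without killing, and~$Y$ has drift
$\alpha_nv(k(t))$. So $Y(t)/t$ converges to some $\bar v>0$. Undoing
the tilt, for $0<\delta<\bar v$ and large~$t$ we get
\[
 \IP\big[\zeta>t,\ k(t)=k,\ Y(t)>(\bar v-\delta)t\big]
 \geq c\,e^{-\alpha_n(\bar v+\delta)t}.
\]
Given the path of the sizes, the variables $X_i^{(2)}(t)$ are
independent centred Gaussians, independent of~$Y$. Prescribing their
signs therefore costs a factor~$2^{-m}$. Take~$\delta$ small, then~$t$
large, and put $y=(\bar v-\delta)t$. For every
$\iota\in\{-1,1\}^m$ we obtain
\begin{equation}
\label{block_limit}
 \IP\big[\zeta>t,\ k(t)=k,\ Y(t)>y,\
 \iota_iX_i^{(2)}(t)>0\text{ for all }i\big]>e^{-\ell y}.
\end{equation}

A \emph{block} of HAT starts from a union of segments with sizes~$k$.
It ends at the first time after~$tL$ when all clusters are segments. It
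is \emph{successful} for the signs~$\iota$ if:
\begin{itemize}
\item it lasts at most $2tL$ steps, no cluster becomes a single
particle, and the final sizes are~$k$;
\item $z_2^{(1)}-z_1^{(1)}$ increases by more than $y\sqrt L$;
\item the increment of $z_i^{(2)}$ has the sign~$\iota_i$, for
each~$i$.
\end{itemize}
There is $0<\eta<\frac13\min_{i\neq j}\beta_{ij}$ such that, for
large~$r$, a block is successful with probability at least
$e^{-\ell y}$ whenever its starting set satisfies
\begin{equation}
\label{near_beta}
 \big|L^{-1}\ln\|z_i-z_j\|-\beta_{ij}\big|\leq2\eta,\qquad i\neq j.
\end{equation}
Otherwise, there would be counterexamples with $\eta\to0$ and
$r\to\infty$, contradicting Theorem~\ref{t_scaling}
and~\eqref{block_limit}. In a successful block each left end moves by
at most $C_2L$, where $C_2=2t+1$.

\medskip
\emph{Step 2: good sets.} Take $p(i)$, $b_i$ and~$h_i$ as
in~\eqref{heights}, with the above~$\eta$. Note that $p(2)=1$ and
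$b_2=1$. From now on, $z_i$ denotes the current left end of the $i$th
segment. Call a union of segments with sizes~$k$ \emph{good} if
\begin{equation}
\label{good}
 |z_i^{(2)}-h_i|\leq C_2L\quad(i\geq1),\qquad
 |z_i^{(1)}-z_{p(i)}^{(1)}|\leq r^{b_i}\quad(i\geq2).
\end{equation}
By~\eqref{heights} and~\eqref{path_max}, a good set satisfies
$cr^{\beta_{ij}-\eta}\leq\|z_i-z_j\|\leq Cr^{\beta_{ij}}$, and
hence~\eqref{near_beta}.

\medskip
\emph{Step 3: rebuilding a segment.} Suppose that the first condition
in~\eqref{good} holds and that the diameter is at most~$r^2/2$. Let
$i\geq3$. We move the left end of the $i$th segment to
$(z_{p(i)}^{(1)},h_i)$, leaving the other segments as they were.

First transfer its particles, leftmost first, to the segment~$p(i)$,
and absorb each at the right end of that segment. By
Corollary~\ref{c_transfer}~(ii) and~\eqref{K_lower}, this has
probability at least $(c/L)^n$. Next, detach the last~$k_i$ sites of
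the enlarged segment. Shift them to the right, a bounded number of
times, until their horizontal distance from every other segment is at
least~$10n$. Shift them vertically to the height~$h_i$, and then
horizontally to the required place. These shifts are unobstructed,
because the heights of different segments differ by at
least~$r^\eta$. There are at most $Cr^{b_i-\eta}$ of them. By
Section~\ref{s_forced}, the whole operation has probability at least
\begin{equation}
\label{rebuild_cost}
 \exp(-Cr^{b_i-\eta}).
\end{equation}

\medskip
\emph{Step 4: the strategy.} Start from the segment with~$n$ sites and
left end at the origin. Detach the segments $2,\ldots,m$ in turn and
bring their left ends to the points $(0,h_i)$, as in Step~3. This
produces a good set with probability at least $\exp(-Cr^{1-\eta})$.

Then repeat the following round, stopping as soon as the diameter is at
least~$r$.
\begin{itemize}
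\item Run a successful block, with $\iota_i=1$ if $z_i^{(2)}\leq h_i$
and $\iota_i=-1$ otherwise. This preserves the first condition
in~\eqref{good}.
\item For $i=3,\ldots,m$, in this order, rebuild the $i$th segment if
$|z_i^{(1)}-z_{p(i)}^{(1)}|>r^{b_i}$.
\end{itemize}
Since $p(i)<i$, the second condition in~\eqref{good} holds for all
$i\geq3$ at the end of a round. For $i=2$ it holds as long as the
diameter is less than~$r$. So every round starts from a good set.
Rebuilding moves neither~$z_1$ nor~$z_2$. Hence the diameter
reaches~$r$ within $N=\lceil r/(y\sqrt L)\rceil$ rounds, and the set is
never a single segment in the meantime.

It remains to count the rebuildings. Blocks move each $z_i^{(1)}$ by a
total of at most $B=C_2LN$. Let~$V_i$ be the total variation
of~$z_i^{(1)}$, recorded after each block and each rebuilding. Then
$V_1,V_2\leq B$. A rebuilding of the $i$th segment cancels the offset
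$z_i^{(1)}-z_{p(i)}^{(1)}$ accumulated since the previous one. So the
jumps due to these rebuildings sum to at most $B+V_{p(i)}$. Thus
$V_i\leq2B+V_{p(i)}$, and $V_i\leq2mB$ for all~$i$. Each such jump
exceeds~$r^{b_i}$, so the $i$th segment is rebuilt at most
$2mBr^{-b_i}$ times.

Whatever the outcomes of the successful blocks, the
bounds~\eqref{rebuild_cost} for all the rebuildings therefore have
product at least $\exp(-CBr^{-\eta})$. By the strong Markov property,
\[
 \IP[R\geq r]\geq\exp\big(-Cr^{1-\eta}-CBr^{-\eta}-\ell yN\big)
 =\exp\Big(-(\ell+o(1))\frac r{\sqrt L}\Big).
\]
Letting $\ell\downarrow\alpha_n$ completes the proof
of~\eqref{excursion}.

\subsection{Proof of Theorems~\ref{t_tail} and~\ref{t_max}}
\label{s_end}

\begin{proof}[Proof of Theorem~\ref{t_tail}]
By the cycle formula, $\mu_n[\diam\geq r]\,\IE\tau$ is the expected
number of times $t<\tau$ with $\diam U_t\geq r$. H\"older's inequality
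gives, for every $q>1$,
\begin{equation}
\label{cycle}
 \frac{\IP[R\geq r]}{\IE\tau}\leq\mu_n[\diam\geq r]
 \leq\frac{(\IE\tau^q)^{1/q}}{\IE\tau}\,\IP[R\geq r]^{1-1/q}.
\end{equation}
All moments of~$\tau$ are finite, by Lemma~\ref{l_free}~(i) with $m=1$.
So~\eqref{excursion} gives the limit, on letting $q\to\infty$.

For $n=4$ and $n=5$ the only choice is $m=2$, $\beta_{12}=1$.
Then~\eqref{system} gives $w_1=w_2=\kappa_{12}=\kappa_{21}=1/2$, so
$q_{ij}(k)=\pi\gamma_{k_i}/8$. Under~$\mu_2$ the two particles are
adjacent, and $\gamma_2=a(1,0)=1$.

To find~$\chi_2^2$, suppose that the pair is $\{0,x\}$ and that~$x$ is
activated. The Green function of the walk killed at~$0$ is
$a(x)+a(y)-a(x-y)$. So the particle ends at the neighbour~$y$ of~$0$
with probability $(2-a(x-y))/4$. This equals $\frac12$ for $y=x$,
$\frac12-\frac1\pi$ for each $y\perp x$, and $\frac2\pi-\frac12$ for
$y=-x$. The midpoint of the pair is a martingale, by symmetry, and its
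mean square increment is
\[
 2\Big(\frac12-\frac1\pi\Big)\cdot\frac12+\Big(\frac2\pi-\frac12\Big)\cdot1
 =\frac1\pi.
\]
Thus $\chi_2^2=1/(2\pi)$.

For $n=4$, the only state is $(2,2)$. It is killed at rate $\pi/4$, and
$v=\chi_2^2$. So $\lambda=\pi^2/2$ and $\alpha_4=\pi$. For $n=5$, both
states $(2,3)$ and $(3,2)$ are killed at rate $\pi/8$, and both have
$v=(\chi_2^2+\chi_3^2)/2$. So $2\lambda=\pi^2/(1+2\pi\chi_3^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_max}]
The chain becomes a segment in finite time. After that, the maximal
diameters $R_1,R_2,\ldots$ of its cycles are independent copies of~$R$,
and $(1+o(1))t/\IE\tau$ cycles are completed by time~$t$. Put
$r_j=b\ln j\sqrt{\ln\ln j}$. By~\eqref{excursion},
$\IP[R\geq r_j]=j^{-b\alpha_n+o(1)}$. If $b\alpha_n>1$, this is
summable. If $b\alpha_n<1$, then
\[
 \IP\Big[\max_{i\leq j}R_i<r_j\Big]\leq\exp\big(-j^{1-b\alpha_n+o(1)}\big)
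\]
is summable. The Borel--Cantelli lemma concludes the proof.
\end{proof}

Finally, we justify Remark~\ref{r_small} for $n=3$. A tidy set with
three particles is a single segment, so Lemma~\ref{l_tidy}~(ii) shows
that~$\tau$ has an exponential tail. The same then holds for
$R\leq2+\tau$. Detaching two sites and shifting them~$\lceil r\rceil$
times gives $\IP[R\geq r]\geq e^{-Cr}$. Both bounds pass to~$\mu_3$
by~\eqref{cycle}.

\end{document}
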